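# Contraction groups determine the discrete residual of a solvable action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reid described the discrete residual of an action on a totally disconnected locally compact (t.d.l.c.) group in terms of contraction groups, when the acting group is almost flat, for example polycyclic. We remove the flatness hypothesis and obtain this description for all compactly generated solvable groups, and for solvable extensions of groups that stabilise a compact open subgroup. We deduce that a finitely generated solvable group of distal automorphisms of any locally compact group is distal. Both statements fail for finitely generated elementary amenable groups.

## 1. Introduction

Let a group $H$ act by automorphisms on a t.d.l.c. group $G$, and put $\operatorname{con}(h)=\{x\in G:h^n(x)\to1\}$. Following [R1], we consider five closed $H$-invariant subgroups of $G$:

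- $T$, the closed subgroup generated by all $\operatorname{con}(h)$, $h\in H$. This is the closure of the relative Tits core $G_H^\dagger$.
- $\operatorname{Res}_G(H)$, the intersection of the open $H$-invariant subgroups.
- $\operatorname{Res}^\infty_G(H)$, the largest closed invariant subgroup with no proper open invariant subgroup.
- $\operatorname{Dist}_G(H)$, the least closed invariant $D$ such that $H$ is distal on $G/D$.
- $\operatorname{Dist}^*_G(H)$, the least closed invariant $D$ such that no nontrivial orbit in $G/D$ accumulates at the trivial coset.

By [R1, (1)], if $A$ is either $\operatorname{Dist}_G(H)$ or $\operatorname{Res}^\infty_G(H)$, then
$$T\le \operatorname{Dist}^*_G(H)\le A\le \operatorname{Res}_G(H).\tag{1}$$
If a group $N$ stabilises a compact open subgroup, then $\operatorname{nub}(N)$ is the intersection of all $N$-invariant compact open subgroups. It equals $\operatorname{Res}_G(N)$.

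A set $S=S^{-1}\subseteq H$ is *equicontinuous* if $\bigcap_{s\in S}s(U)$ is an identity neighbourhood whenever $U$ is. The group $H$ is *equicontinuously generated* if such a set generates it. This covers finitely generated groups, and compactly generated groups acting continuously.

### Previous results

The main theorem of [R1], Theorem 1.11, concerns a compactly generated closed subgroup $H\le G$ with a closed cocompact subgroup $K$ that is *flat*. This means that a single compact open subgroup $U$ is tidy for every $k\in K$, that is, it minimises $|k(U):k(U)\cap U|$. The stabiliser $N$ of $U$ in $K$ is then normal, and $K/N$ is **finitely generated abelian**. Reid proves that
$$\operatorname{Res}_G(H)=T\operatorname{nub}(N)=\operatorname{Dist}_G(H)=\operatorname{Res}^\infty_G(H).$$
He also proves that this group has open normaliser, contains $T$ as a cocompact normal subgroup, and equals $\operatorname{Dist}^*_G(H)$ when $G$ is metrizable. If $H$ has a **polycyclic** subgroup with cocompact closure, all the groups in (1) coincide [R1, Corollary 1.12].

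Reid later proved $\operatorname{Dist}_G(H)=\operatorname{Res}_G^\infty(H)=\operatorname{Res}_G(H)$ for every compactly generated $H$ [R2]. That result does not describe these groups by contraction groups. Indeed, for a free group $H$ one can have $T=1$ with $\operatorname{Res}_G(H)$ noncompact [KW, BM].

A closely related question is whether an action is distal when each element acts distally. Jaworski and Raja proved this for polycyclic groups acting on t.d.l.c. groups [JR]. Raja and Shah proved it for generalised $\overline{FC}$-groups acting on any locally compact group [RS2, Theorem 3.6]. The discrete groups in their class are virtually polycyclic.

### New results

Call a group *solvable-by-BG* if it has a solvable normal subgroup whose quotient is boundedly generated, that is, a product of finitely many cyclic subgroups. Every virtually solvable group is solvable-by-BG.

**Theorem 1.** *Let $H$ act on a t.d.l.c. group $G$, and let $N\trianglelefteq H$. Suppose that $H$ is generated by $N$ and an equicontinuous set, and that $H/N$ is solvable, or more generally solvable-by-BG.*

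**(a)** *If $N=1$, then*
$$T=\operatorname{Dist}^*_G(H)=\operatorname{Dist}_G(H)=\operatorname{Res}^\infty_G(H)=\operatorname{Res}_G(H).$$
*This group has open normaliser, and the open $H$-invariant subgroups give a neighbourhood base at the trivial coset of $G/T$.*

**(b)** *If $N$ stabilises a compact open subgroup, then $T$ is a cocompact normal subgroup of some open $H$-invariant subgroup, and*
$$\operatorname{Res}_G(H)=T\operatorname{nub}(N).$$
*This group has open normaliser. If $H$ is equicontinuously generated, it also equals $\operatorname{Dist}^*_G(H)$, $\operatorname{Dist}_G(H)$ and $\operatorname{Res}^\infty_G(H)$.*

**(c)** *If $N$ is equicontinuously generated, then $\operatorname{Res}_G(H)=\overline{\langle T,\operatorname{Res}_G(N)\rangle}$.*

**Corollary 2.** *Let $H\le G$ be closed and compactly generated, and let $K\le H$ be closed and cocompact. Suppose that $N\trianglelefteq K$ normalises a compact open subgroup of $G$, and that $K/N$ is solvable-by-BG. Then all conclusions of (b) hold for $H$. If $N=1$, so do those of (a).*

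Thus "finitely generated abelian" and "polycyclic" in Reid's results are both replaced by "solvable", and metrizability is not needed. Finitely generated solvable groups need not be virtually flat [SW], so this goes beyond the flat case. Taking $H=G$ and $N=1$ answers [R1, Question 1] positively for groups with a closed cocompact solvable subgroup.

**Theorem 3.** *Let $H$ be an equicontinuously generated solvable-by-BG group of automorphisms of an arbitrary locally compact group. If every cyclic subgroup of $H$ acts distally, then $H$ acts distally.*

Solvability cannot be weakened to elementary amenability.

**Theorem 4.** *There is a $2$-generated (locally finite)-by-$\mathbb Z$ group $H$ acting on a noncompact abelian t.d.l.c. group $G$ such that every cyclic subgroup acts distally and $T=1$, but $\operatorname{Dist}^*_G(H)=\operatorname{Res}_G(H)=G$.*

The generation hypothesis is also necessary, even for abelian $H$ [R1, Example 4.1].

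The main new tool is a local-to-global theorem for solvable groups, Theorem 5. Its special case $\operatorname{cl}(X)=XK$ gives the theorem of Lennox and Wiegold [LW] that a subgroup $K$ of a finitely generated solvable group has finite index if it contains a positive power of every element. Bounded generation was used in tidy theory by Shalom and Willis [SW]. Here it supplies the base of an induction.

## 2. A local-to-global theorem for solvable groups

A *closure* on a group $\Gamma$ is an operator $\operatorname{cl}$ on subsets of $\Gamma$ such that, for all $X\subseteq\Gamma$ and $g\in\Gamma$,
$$X\subseteq\operatorname{cl}X=\operatorname{cl}\operatorname{cl}X,\qquad \operatorname{cl}(gX)=g\operatorname{cl}X,\qquad \operatorname{cl}X=\bigcup_{E\subseteq X\text{ finite}}\operatorname{cl}E .$$
It is monotone, and $Z\operatorname{cl}(X)\subseteq\operatorname{cl}(ZX)$ for every $Z\subseteq \Gamma$.

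Call $X$ *bounded* if $X\subseteq\operatorname{cl}E$ for some finite $E\subseteq\Gamma$. Call it *tame* if $Xg$ is bounded for every $g\in\Gamma$.

Finite sets are tame, as are subsets and finite unions of tame sets. Products of tame sets are also tame: if $Yg\subseteq\operatorname{cl}E$ with $E$ finite, then $XYg\subseteq\operatorname{cl}(XE)$, and $XE$ is bounded. If all cyclic subgroups are bounded then they are all tame, because $\langle h\rangle g=g\langle g^{-1}hg\rangle$.

**Theorem 5.** *Let $\Gamma$ be a solvable-by-BG group with a closure. Suppose that $\Gamma$ is generated by a tame set $S=S^{-1}$, and that every cyclic subgroup is bounded. Then $\Gamma$ is bounded.*

*Proof.* We may assume $1\in S$. Let $M\trianglelefteq\Gamma$ be solvable with $\Gamma/M$ boundedly generated. We use induction on the derived length of $M$. If $M=1$, then $\Gamma$ is a finite product of tame sets, and so is bounded.

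Otherwise let $A$ be the last nontrivial term of the derived series of $M$. It is abelian and normal in $\Gamma$. Let $\pi:\Gamma\to Q=\Gamma/A$ be the quotient map. We apply the inductive hypothesis to two different closures on $Q$.

**Step 1: the quotient closure.** For $Y\subseteq Q$, the set $\operatorname{cl}(\pi^{-1}Y)$ is a union of cosets of $A$. Hence $Y\mapsto\pi(\operatorname{cl}(\pi^{-1}Y))$ is a closure on $Q$. The map $\pi$ takes bounded sets to bounded sets, so the inductive hypothesis applies. It gives a finite set $E\ni1$ with
$$\Gamma=\operatorname{cl}(AE).\tag{2}$$

**Step 2: subgroups attached to connected sets.** Since $SE$ is bounded, (2) gives a finite $F=F^{-1}\subseteq A$ with $SE\subseteq\operatorname{cl}(FE)$. Put
$$\Sigma=\{sfs^{-1}:s\in S,\ f\in F\}.$$
This is a tame symmetric subset of $A$ containing $F$. For $y=\pi(h)$, let $\Sigma_y=h\Sigma h^{-1}$, which depends only on $y$. For $Y\subseteq Q$, let $B_Y=\langle\Sigma_y:y\in Y\rangle\le A$.

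For $h\in\Gamma$ and $s\in S$ we have
$$hsE\subseteq\operatorname{cl}(hFE)\subseteq\operatorname{cl}(\Sigma_{\pi(h)}hE),\qquad hE=hs\,s^{-1}E\subseteq\operatorname{cl}(hsFE)\subseteq\operatorname{cl}(\Sigma_{\pi(h)}hsE).$$
Therefore
$$\operatorname{cl}(B_YhsE)=\operatorname{cl}(B_YhE)\quad\text{whenever }\pi(h)\in Y,\ s\in S.\tag{3}$$
Taking $Y=Q$ and using $1\in E$ gives
$$\Gamma=\operatorname{cl}(B_QE).\tag{4}$$

Give $Q$ the Cayley graph with edges $\{y,y\pi(s)\}$, $s\in S$. A *connected* set will mean a nonempty subset spanning a connected subgraph. For connected $Y$, choose $h\in\pi^{-1}Y$ and define
$$C(Y)=\{a\in A: a\operatorname{cl}(B_YhE)=\operatorname{cl}(B_YhE)\}.$$
This subgroup does not depend on $h$. By (3), moving along an edge of $Y$ does not change the set being stabilised. Changing the lift $h$ translates that set by an element of the abelian group $A$, which does not change its stabiliser in $A$.

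Since $A$ is abelian, for $a\in A$ we have
$$a\in C(Y)\iff ahE\cup a^{-1}hE\subseteq\operatorname{cl}(B_YhE).\tag{5}$$
The following are now immediate, for connected $Y\subseteq Y'$ and $g\in\Gamma$.

- **(i)** $B_Y\le C(Y)\le C(Y')$ and $C(\pi(g)Y)=gC(Y)g^{-1}$.
- **(ii)** If $B_{Y'}\le C(Y)$, then $\operatorname{cl}(B_{Y'}hE)=\operatorname{cl}(B_YhE)$ for $h\in\pi^{-1}Y$. In particular $C(Y')=C(Y)$.

**Step 3: the second closure.** Call $Z\subseteq Q$ *saturated* if it obeys the following rule: whenever $Y\subseteq Z$ is finite and connected, $z$ is adjacent to a point of $Y$, and $\Sigma_z\subseteq C(Y)$, then $z\in Z$.

Saturated sets are preserved by intersections, directed unions and left translations. So the operator $\operatorname{cl}'$ sending a set to its least saturated superset is a closure on $Q$.

For finite connected $Y$, let $\widehat Y$ be the component containing $Y$ of the set $\{z\in Q:\Sigma_z\subseteq C(Y)\}$. We claim that
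$$\operatorname{cl}'Y=\widehat Y.\tag{6}$$
Take a path in $\widehat Y$ starting in $Y$, and adjoin its vertices to $Y$ one at a time. By (i), the rule puts each of them in $\operatorname{cl}'Y$. Thus $\widehat Y\subseteq\operatorname{cl}'Y$.

Conversely, $C(\widehat Y)=C(Y)$ by (ii). Hence $C(Y_1)\le C(Y)$ for every connected $Y_1\subseteq\widehat Y$, and so $\widehat Y$ is saturated. This proves (6).

**Step 4: the second induction.** Let $n\ge1$ and $h\in S^n$, and put $X=\langle h\rangle S^n$. The set $\pi(X)$ is connected and contains $1$. Both $X$ and $X^{-1}$ are tame, so $X\Sigma X^{-1}E$ is bounded. By (4) there is a finite $Y\subseteq Q$ with
$$X\Sigma X^{-1}E\subseteq\operatorname{cl}(B_YE).$$
Enlarge $Y$ to a finite connected set containing $1$. By (5), $\Sigma_z\subseteq C(Y)$ for all $z\in\pi(X)$. By (6), $\pi(X)\subseteq\operatorname{cl}'Y$.

Thus all cyclic subgroups of $Q$ and all the sets $\pi(S)^n$ are $\operatorname{cl}'$-bounded. In particular $\pi(S)$ is $\operatorname{cl}'$-tame. By induction, $Q=\operatorname{cl}'Y$ for some finite $Y$, which we may take to be connected and to contain $1$. Then $B_Q\le C(Y)$ by (6). Now (ii) and (4) give
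$$\Gamma=\operatorname{cl}(B_YE).$$

**Step 5: conclusion.** The group $B_Y$ is generated by the tame symmetric set $\Sigma'=\bigcup_{y\in Y}\Sigma_y$. By (2), $\Sigma'E\subseteq\operatorname{cl}(\Lambda E)$ for some finitely generated subgroup $\Lambda\le A$.

As $\Sigma'$ is symmetric and commutes with $\Lambda$, the group $B_Y$ stabilises $\operatorname{cl}(\Lambda E)$. Hence $\Gamma=\operatorname{cl}(\Lambda E)$. Finally, $\Lambda$ is a product of finitely many cyclic groups, so $\Lambda E$ is bounded. Therefore $\Gamma$ is bounded. ∎

## 3. Proof of Theorem 1

We work in the t.d.l.c. group $L=G\rtimes H$, in which $G$ is open. For $g\in L$ put
$$T_g=\overline{\langle\operatorname{con}(g),\operatorname{con}(g^{-1})\rangle}\le G.$$
This group lies in every open $g$-invariant subgroup. We use two facts about a single element $g$.

- **(F1)** There is a compact open subgroup $U\le G$ such that $T_{ug^m}=T_g$ for all $u\in U$ and $m\ne0$ [R1, Theorem 1.2(i)].
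- **(F2)** $T_g$ has open normaliser. There are arbitrarily small compact open subgroups $V\le G$ that normalise $T_g$ and for which $VT_g$ is $g$-invariant.

Fact (F2) is the cyclic case of [R1, Corollaries 1.3 and 1.12]. Indeed, for a small compact open subgroup $U$ normalising $T_g$, the latter gives an open $g$-invariant subgroup $O$ with $T_g\le O\le UT_g$. Take $V=O\cap U$.

Fix a closed $H$-invariant subgroup $R\le G$ with open normaliser, and put $D=\overline{\langle R,T\rangle}$. For parts (a) and (b) we only need $R=1$. The group $L$ acts on $G/D$, with $G$ acting by translations. The main difficulty is that $D$ is not yet known to have open normaliser.

**Lemma 6.** *$T_{dh}\le D$ for all $d\in D$ and $h\in H$.*

*Proof.* By (F1), $T_{dh}$ is locally constant as a function of $d$. So we may assume that
$$d\in M=\langle R,T_h,T_{h_1},\dots,T_{h_k}\rangle$$
for some $h_1,\dots,h_k\in H$. The group $M$ has open normaliser. Let $D'\le D$ be the closed subgroup generated by all $h^n(M)$, $n\in\mathbb Z$.

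Take $V$ as in (F2) for $h$, small enough to normalise $M$. The $h$-invariant group $VT_h$ normalises $M$. It therefore normalises every $h^n(M)$, and hence $D'$. So $VD'=(VT_h)D'$ is an open $h$-invariant subgroup containing $d$. It is thus $dh$-invariant, and contains $T_{dh}$. Intersecting over all such $V$ gives $T_{dh}\le D'$. ∎

**Lemma 7.** *Let $h\in H$ and let $\Omega\subseteq G/D$ be compact and open. Then $\bigcap_{n\in\mathbb Z}h^n\Omega$ is open, and $T_h$ fixes it pointwise.*

*Proof.* Let $\xi$ lie in the intersection, and take $U$ as in (F1) for $h$. Finitely many $U$-orbits cover $\Omega$. So there are $i\in\mathbb Z$, $m>0$ and $u\in U$ such that $uh^m$ fixes $h^i\xi$.

Write $h^i\xi=yD$ with $y\in G$. Then $d=y^{-1}u\,h^m(y)$ lies in $D$, and $y^{-1}(uh^m)y=dh^m$ in $L$. By (F1) and Lemma 6,
$$y^{-1}T_hy=y^{-1}T_{uh^m}y=T_{dh^m}\le D.$$
Thus $T_h$ fixes $h^i\xi$. Since $h$ normalises $T_h$, it fixes every $h^n\xi$.

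Now take $V$ as in (F2) for $h$, small enough that $V\Omega=\Omega$. For every $n$,
$$h^nV\xi=h^nVT_h\xi=VT_hh^n\xi=Vh^n\xi\subseteq\Omega .$$
So the intersection contains the neighbourhood $V\xi$ of $\xi$. ∎

**Proposition 8.** *Let $H$ and $N$ be as in Theorem 1. Let $V\le G$ be a compact open subgroup normalising $R$, such that $VR$ is $N$-invariant. Then there is an open $H$-invariant subgroup $O$ with $D\trianglelefteq O\subseteq VD$.*

*Proof.* The set $\Omega=VD/D$ is compact, open and $N$-invariant. So $q\Omega$ is defined for $q\in H/N$. Define a closure on $H/N$ by
$$\operatorname{cl}Y=\{q: q\Omega\supseteq y_1\Omega\cap\dots\cap y_k\Omega\ \text{ for some }k\ge1\text{ and }y_1,\dots,y_k\in Y\}.$$
If $Y$ is nonempty and $\bigcap_{y\in Y}y\Omega$ is open, then by compactness this intersection equals a finite subintersection, and so $Y$ is bounded. By Lemma 7, all cyclic subgroups are bounded.

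Let $S$ be an equicontinuous set generating $H$ modulo $N$, and let $g\in H$. Choose an open subgroup $W\le G$ stabilising $g\Omega$. Then $\bigcap_{s\in S}sg\Omega$ is invariant under the open subgroup $\bigcap_{s\in S}s(W)$, and so is open. Hence the image of $S$ in $H/N$ is tame.

By Theorem 5, $\Omega_\infty=\bigcap_{h\in H}h\Omega$ is a finite intersection of translates of $\Omega$. It is therefore a compact open $H$-invariant neighbourhood of the trivial coset. Its setwise stabiliser $O$ in $G$ is an open $H$-invariant subgroup. Applying $O$ to the trivial coset shows that $O\subseteq VD$.

By Lemma 7, every $T_h$ fixes $\Omega_\infty$ pointwise. So does $R$, because $V$ normalises $R$. Hence $D$ fixes $\Omega_\infty$ pointwise. Since $D$ is the stabiliser of the trivial coset, it is exactly the kernel of the action of $O$ on $\Omega_\infty$. Thus $D\trianglelefteq O$. ∎

*Proof of Theorem 1.*

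**(a)** Apply Proposition 8 with $R=1$ and with $V$ arbitrarily small. This gives the open normaliser, the neighbourhood base, and $\operatorname{Res}_G(H)=T$. The other equalities follow from (1).

**(b)** Take $R=1$, and let $V$ range over the $N$-invariant compact open subgroups. Proposition 8 gives an open $H$-invariant subgroup $O$ with $T\trianglelefteq O$ and $O/T$ compact. It also gives
$$\operatorname{Res}_G(H)\subseteq\bigcap_VVT=\operatorname{nub}(N)\,T.$$
The last equality holds by compactness, since the groups $V$ are directed downwards. Both $T$ and $\operatorname{nub}(N)=\operatorname{Res}_G(N)$ lie in $\operatorname{Res}_G(H)$, so $\operatorname{Res}_G(H)=T\operatorname{nub}(N)$.

Choose one such $V$ inside $O$. The normal core in $V$ of an open $N$-invariant subgroup of $V$ is again open and $N$-invariant. Hence $V$ normalises $\operatorname{nub}(N)$. It also normalises $T$, and so it normalises $\operatorname{Res}_G(H)$.

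Now let $H$ be equicontinuously generated, and put $J=\operatorname{Dist}^*_G(H)$, so that $T\le J\le O$. As in [R2, §2.3], we check that $H$ is distal on $G/J$. Since $O/T$ is profinite, the open subgroups $W\ge J$ give a neighbourhood base at the trivial coset of $G/J$. Suppose that nets $h_i(x)J$ and $h_i(y)J$ have a common limit. For each such $W$, eventually $h_i(x^{-1}y)\in W$. By the definition of $J$, this forces $x^{-1}y\in J$.

By [R2, Theorem 1], if an equicontinuously generated group $H$ is distal on $G/J$, then $J\ge\operatorname{Res}_G(H)$. The remaining equalities follow from (1).

**(c)** Take $R=\operatorname{Res}_G(N)$, which is $H$-invariant because $N\trianglelefteq H$. By [R2, Theorems 1 and 2], $R$ has open normaliser, and the open $N$-invariant subgroups give a neighbourhood base at the trivial coset of $G/R$. As in the derivation of (F2), there are arbitrarily small $V$ satisfying the hypothesis of Proposition 8. Hence $\operatorname{Res}_G(H)\subseteq\bigcap_VVD=D$. The reverse inclusion is clear. ∎

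*Proof of Corollary 2.* The group $K$ is compactly generated, so Theorem 1 applies to it. By [R1, Theorem 1.4], $H$ and its cocompact subgroup $K$ define the same group $T$.

Write $H=CK$ with $C$ compact. Every open $K$-invariant subgroup $O$ contains the open $H$-invariant subgroup $\bigcap_{c\in C}cOc^{-1}$. Hence $\operatorname{Res}_G(H)=\operatorname{Res}_G(K)$, and the open subgroups in (a) and (b) can be chosen $H$-invariant. The argument for $\operatorname{Dist}^*_G(H)$ in the proof of (b) now applies to $H$ unchanged. ∎

## 4. Proof of Theorem 3

Write $G$ for the locally compact group. We use two known results.

- **(D1)** Distality passes to $G/G^0$ and to quotients by compact invariant normal subgroups [RS1, Theorems 3.1 and 3.3].
- **(D2)** On a Lie group, any group of automorphisms whose cyclic subgroups are distal is itself distal. This is due to Abels and to Conze and Guivarc'h; see [RS2, Lemma 3.2].

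Distality clearly passes to closed invariant subgroups and is preserved by extensions. Equicontinuity passes to invariant subgroups and quotients.

Let $C$ be the maximal compact normal subgroup of $G^0$, and let $Z$ be the centre of $C^0$. It suffices to treat the factors of the characteristic series
$$G\ge G^0\ge C\ge C^0\ge Z\ge Z^0\ge1.$$
By (D1), each factor satisfies the hypotheses of the theorem.

On the totally disconnected factors $G/G^0$, $C/C^0$ and $Z/Z^0$, all contraction groups are trivial, so Theorem 1(a) applies. The factor $G^0/C$ is a Lie group, so (D2) applies. Two factors remain.

**The factor $C^0/Z$.** This is a product $\prod_{i\in I}P_i$ of centre-free simple compact connected Lie groups [HM, Theorem 9.24], and $H$ permutes the factors. Each $h\in H$ has finite orbits on $I$, since otherwise it would contract some $P_i$.

Each set $Si$ is also finite, where $S$ is the equicontinuous generating set. To see this, choose an identity neighbourhood $W$ whose projection to $P_i$ contains no nontrivial subgroup. The neighbourhood $\bigcap_{s\in S}s(W)$ contains all but finitely many $P_j$, but contains no $P_{si}$.

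Apply Theorem 5 to the closure $\operatorname{cl}Y=\{h:hi\in Yi\}$ on $H$. It shows that every orbit $Hi$ is finite. Thus $C^0/Z$ is a product of $H$-invariant Lie groups, and $H$ is distal on it by (D1) and (D2).

**The factor $Z^0$.** Its dual $M$ is discrete and torsion-free. For $m\in M$, the set $Sm$ is an equicontinuous set of characters of a compact group, and so is finite.

We claim that, for $h\in H$, each $m\in M$ is annihilated by a product of cyclotomic polynomials in $h$. If not, the torsion-free module $\mathbb Z[h^{\pm1}]m$ maps onto $\mathbb Z[\lambda^{\pm1}]$, where $\lambda\neq0$ is an algebraic number that is not a root of unity and $h$ acts as $\lambda$. The dual of $\mathbb Z[\lambda^{\pm1}]$ is a nontrivial compact metrizable subquotient of $Z^0$. It has no nontrivial $h$-periodic character, so $h$ is ergodic on it and has a dense orbit. This contradicts (D1), and proves the claim.

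Now apply Theorem 5 to the closure $\operatorname{cl}Y=\{h:hm\in\operatorname{span}_{\mathbb Q}(Ym)\}$, with spans taken in $M\otimes\mathbb Q$. It shows that $W=\operatorname{span}_{\mathbb Q}(Hm)$ is finite-dimensional. By the claim, all eigenvalues of elements of $H$ on $W$ are roots of unity.

By Burnside's trace argument, $H$ has finite image on each composition factor of the $\mathbb QH$-module $W$. Indeed, the traces are bounded integers, and the trace form is nondegenerate on the simple algebra spanned by the image.

So $M\cap W$ has a finite invariant filtration on whose factors $H$ acts through finite groups. Hence $H$ is distal on the dual of $M\cap W$. As $m$ varies, these quotients separate the points of $Z^0$. Thus $H$ is distal on $Z^0$. ∎

## 5. Sharpness

*Proof of Theorem 4.* We pass from a permutation group to a t.d.l.c. group as in [KW, BM]. The new point is to make the permutation group elementary amenable.

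**The group $H$.** For $n\in\mathbb Z$ put
$$k_n=(|n|+1)!,\qquad p_n=2(k_{n-1}+k_n),\qquad C_n=(\mathbb Z/2p_n\mathbb Z)\times\{n\}.$$
Let $X=\bigsqcup_nC_n$ and $t(j,n)=(j+1,n)$. Let $a$ be the involution that swaps $(j,n)$ with $(p_{n+1}+j,n+1)$, for every $n$ and each $j\in\{0,k_n\}$, and fixes all other points. Then $H=\langle a,t\rangle$ is transitive on $X$.

The points of $C_n$ moved by $a$ have positions $0$, $k_n$, $p_n$ and $p_n+k_{n-1}$. The gaps between them tend to infinity with $|n|$.

Let $h$ be a word of length $\ell\ge1$ in $a,t^{\pm1}$, with exponent sum $m$ in $t$. For large $|n|$, consider the *strip* of points
$$[j,0]=(j,n),\qquad[j,1]=(p_{n+1}+j,n+1),\qquad -3\ell\le j\le k_n+3\ell .$$
On the strip, $t$ increases $j$, and $a$ changes the second coordinate exactly when $j\in\{0,k_n\}$. So there is a function $\varphi:\mathbb Z\to\mathbb F_2$, supported in $[-\ell,\ell]$ and independent of $n$, such that
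$$h[j,\varepsilon]=[\,j+m,\ \varepsilon+\varphi(j)+\varphi(j-k_n)\,]\qquad(-2\ell\le j\le k_n+2\ell).\tag{7}$$
At points whose distance along their cycle from the support of $a$ exceeds $\ell$, the word $h$ acts as $t^m$.

In particular, $h\mapsto m$ is a well-defined epimorphism $H\to\mathbb Z$. By (7), squares and commutators of elements of its kernel have finite support. The kernel is therefore an extension of a group of finitely supported permutations by an elementary abelian $2$-group. Hence it is locally finite.

**Invariant subsets.** Suppose $m>0$, and take $n$ large enough that also $m\mid k_n$. Put
$$\Phi(j)=\sum_{i\ge1}\bigl(\varphi(j-im)+\varphi(j-im-k_n)\bigr)\in\mathbb F_2 .$$
Then $\Phi(j+m)=\Phi(j)+\varphi(j)+\varphi(j-k_n)$. Clearly $\Phi(j)=0$ for $j\le-\ell$. Also $\Phi(j)=0$ for $j>k_n+\ell$, because both parts of the sum then equal the total of $\varphi$ over the same residue class modulo $m$.

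Let $X_n$ be obtained from $\bigcup_{r>n}C_r$ by replacing each point $[j,1]$ of the strip with $[j,1+\Phi(j)]$. By (7), $h$ preserves $\varepsilon+\Phi(j)$, and so preserves membership of $X_n$ at the points covered by (7). Starting from any other point, the word $h$ never reaches the part of the strip with $-\ell\le j\le k_n+\ell$. So it preserves membership there too. Thus $hX_n=X_n$.

**The group $G$.** Let $U_n\le\mathbb F_2^X$ be the compact group of functions supported in $\bigcup_{r>n}C_r$. Let $G=\bigcup_{n\in\mathbb Z}U_n$, topologised so that each $U_n$ is open. The group $H$ acts on $G$ by topological automorphisms.

If $m>0$ and $n$ is large, the functions supported in $X_n$ form an $h$-invariant subgroup between $U_{n+1}$ and $U_{n-1}$. If $m<0$, apply this to $h^{-1}$. If $m=0$, then $h$ has finite order. In all cases $h$ stabilises arbitrarily small compact open subgroups. So $\langle h\rangle$ is distal, and $T=1$.

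By transitivity, the $H$-orbit of each point mass $\delta_x$ accumulates at $0$. Thus $\operatorname{Dist}^*_G(H)$ contains every $\delta_x$. These generate a dense subgroup, so $\operatorname{Dist}^*_G(H)=G$, and $\operatorname{Res}_G(H)=G$ by (1). ∎

**The nub decomposition does not extend.** For a flat group $H$, the nub is the intersection of all subgroups tidy for $H$. Reid treats polycyclic groups by writing this nub as a product of nubs of single elements. That decomposition already fails for a flat lamplighter group.

Let $G=\mathbb F_p((x))\times\mathbb F_p$, and define
$$t(v,w)=(xv,w),\qquad a(v,w)=(v,w+v_0),$$
where $v_0$ is the constant coefficient of $v$. Then $H=\langle a,t\rangle\cong\mathbb F_p\wr\mathbb Z$ permutes the chain of subgroups $x^k\mathbb F_p[[x]]\times\mathbb F_p$, so all of them are tidy for $H$.

Any subgroup tidy for $H$ is invariant under the finite-order elements $t^iat^{-i}$. For large $i$ it contains $(x^i,0)$, and hence also $(x^i,1)$. Therefore $\operatorname{nub}(H)=0\times\mathbb F_p$, on which $H$ acts trivially. Each $h\in H$ is ergodic on $\operatorname{nub}(h)\le\operatorname{nub}(H)$, by a theorem of Willis (see [R1, §2.1]). So every $\operatorname{nub}(h)$ is trivial.

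This example also answers both parts of [R1, Question 3] negatively. See [W, §2.8] for other examples comparing these nubs.
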